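\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs of the local law and the Tracy--Widom limit for sparse sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Hwang, Lee and Schnelli on sparse sample covariance matrices: the local law for sparsity $q\ge N^{\phi}$, $\phi>0$, and the Tracy--Widom limit of the largest eigenvalue for $\phi>1/6$. The Tracy--Widom limit follows from a Lindeberg replacement by a Gaussian matrix of slightly different variance. It needs no local law at the shifted edge, no rigidity and no matrix flow. In both proofs a sign-flip argument removes all odd cumulants at once. We also correct the dependence of the edge shift on the aspect ratio.
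\end{abstract}

\maketitle

\section{Introduction}

The largest eigenvalue of a sample covariance matrix $X^\dagger X$ is a basic test statistic in high-dimensional data analysis. When the dimensions $M$ and $N$ of $X$ are comparable, the eigenvalue density approaches the Marchenko--Pastur law \cite{MP} and the largest eigenvalue has Tracy--Widom fluctuations of size $N^{-2/3}$. This is due to Johnstone \cite{J} for real Gaussian entries, and was extended to general entries by Pillai and Yin \cite{PY} and by Ding and Yang \cite{DY}.

Sparse matrices behave differently. The main example is the centered biadjacency matrix of a bipartite Erd\H{o}s--R\'enyi graph with edge probability $p=q^2/N$. The fourth cumulant of its entries moves the spectral edge by an amount of order $q^{-2}$, which exceeds the fluctuations when $q\ll N^{1/3}$. For sparse Wigner matrices, the Tracy--Widom limit was proved for $q\gg N^{1/3}$ in \cite{EKYY2}, and for $q\gg N^{1/6}$ by Lee and Schnelli \cite{LS}, who identified the shift. A rate of convergence is given in \cite{BSX}, and sparser matrices are treated in \cite{HLY,HK,HY}. Hwang, Lee and Schnelli \cite{HLS} proved the corresponding local law and Tracy--Widom limit for sample covariance matrices.

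The proof in \cite{HLS} starts from the entrywise law of \cite{DY}. It establishes a refined local law along a matrix flow, locates the largest eigenvalue, and then compares Green functions along the flow. The necessary cancellations come from cumulant expansions, which are carried out in a separate supplement. Later approaches to the edge, through Dyson Brownian motion \cite{HLY,HY} or loop equations \cite{BH}, also take a local law at the correct edge as their input. The recent theorem of \cite{CL} assumes a concentration of quadratic forms that fails for sparse vectors.

In this paper, we give a direct proof based on three observations.
\begin{enumerate}
\item At the edge, the fourth cumulant acts as a change of variance. The entries can therefore be replaced one at a time by Gaussians of a suitable variance, and the edge does not move in the process.
\item The replacement requires control of the Stieltjes transform at only one point. We put this condition into the test function as a cutoff. It then has to be verified only for the Gaussian matrix.
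\item Changing the sign of a row or column preserves the spectrum. This shows that odd cumulants are negligible, without any computation with Green functions.
\end{enumerate}
The third observation also reduces the local law to a short moment estimate. Apart from elementary inequalities, the only result we use without proof is Johnstone's theorem.

Several ingredients have precedents. Lindeberg replacement with cutoffs in the test function was used by Tao and Vu \cite{TV}, and smoothed eigenvalue counts at the edge by Erd\H{o}s, Yau and Yin \cite{EYY}. Our parity lemma is an abstract version of the unmatched index arguments in \cite{HK,SX,BSX}. The bound on Green function entries follows the bootstrap of \cite{BKY,HKM}. The idea of estimating high moments of a corrected self-consistent polynomial comes from \cite{LS,HLS}.

One constant in the statements of \cite{HLS} has to be changed when $M\neq N$; see Remark~\ref{rem:correction}. We do not reprove the high-probability estimate on $\|X^\dagger X\|$ in \cite{HLS}, which our argument does not need.

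Section~\ref{sec:model} contains the results and an outline. In Section~\ref{sec:rho} we construct the deterministic law, and in Section~\ref{sec:tools} we prove the two tools. The local law is proved in Section~\ref{sec:local} and the Tracy--Widom limit in Section~\ref{sec:TW}. A reader who accepts the classical local law for Gaussian matrices, and takes \eqref{eq:L} as the definition of the edge, can read Section~\ref{sec:TW} directly after Section~\ref{sec:tools}.

\begin{remark}[Notation]
The letters $c,C$ denote positive constants independent of $N$, and $a\sim b$ means $c|b|\le|a|\le C|b|$. We always assume that $N$ is sufficiently large.
\end{remark}

\section{The model and main results}\label{sec:model}

\subsection{Definitions and notations}
Fix $d=N/M\ge1$, and set $y=1/d$ and $\lambda_\pm=(1\pm\sqrt y)^2$.

\begin{assumption}\label{assume}
The real $M\times N$ matrix $X$ has i.i.d.\ entries. There are constants $\phi>0$ and $C_k$, and a parameter $N^\phi\le q\le N^{1/2}$, such that
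\[
\E X_{\alpha i}=0,\qquad \E X_{\alpha i}^2=\frac1N,\qquad \E|X_{\alpha i}|^k\le\frac{C_k}{Nq^{k-2}}\quad(k\ge3).
\]
\end{assumption}

In \cite{HLS} one has $C_k=(Ck)^{ck}$; the growth of $C_k$ plays no role here. The cumulants of an entry satisfy $|\kappa^{(k)}|\le C_k'N^{-1}q^{2-k}$. We write $s^{(4)}=Nq^2\kappa^{(4)}=O(1)$.

An event holds \emph{with high probability} if its probability is at least $1-N^{-D}$ for every fixed $D$. We write $A\prec B$, or $A=O_\prec(B)$, if $|A|\le N^\epsilon B$ with high probability for every fixed $\epsilon>0$. If $A$ and $B$ are bounded by a power of $N$ and $B\ge N^{-C}$, this implies $\E|A|\prec\E B$.

Let $\lambda_1$ be the largest eigenvalue of $X^\dagger X$, and let $m(z)=N^{-1}\Tr(X^\dagger X-z)^{-1}$. Define
\[
\mathcal E=\{z:\ E_0\le\re z\le\lambda_++1,\ 0<\im z<3\},
\]
where $E_0=\lambda_-/2$ if $d>1$ and $E_0=1/10$ if $d=1$.

\subsection{Main results}

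\begin{theorem}[Local law]\label{thm:local}
Let $X$ satisfy Assumption~\ref{assume}. There are deterministic numbers $0\le L_-<L_+$ and a probability measure $\wt\rho$, with Stieltjes transform $\wt m$, such that the following hold.
\begin{enumerate}
\item The measure $\wt\rho$ is the sum of $(1-y)\delta_0$ and an absolutely continuous measure on $[L_-,L_+]$, whose density is continuous and strictly positive on $(L_-,L_+)$.
\item The function $\wt m$ solves
\begin{equation}\label{eq:poly}
1+(z+1-y)\wt m+z\wt m^2+\xi\,\wt m^2(z\wt m+1-y)^2=0,\qquad \xi:=\frac{d\,s^{(4)}}{q^2}.
\end{equation}
\item Uniformly in $z\in\mathcal E$,
\[
|m(z)-\wt m(z)|\prec\frac1{q^2}+\frac1{N\im z}.
\]
\end{enumerate}
The endpoints satisfy
\begin{equation}\label{eq:L}
L_\pm=(1\pm\theta)\lambda_\pm+O(q^{-4}),\qquad \theta:=\frac{\sqrt d\,s^{(4)}}{q^2}.
\end{equation}
\end{theorem}

\begin{theorem}[Tracy--Widom limit]\label{thm:TW}
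Let $X$ satisfy Assumption~\ref{assume} with $\phi>1/6$, and let $\gamma=d^{1/2}(1+\sqrt d)^{-4/3}$. For every $s\in\mathbb R$,
\[
\lim_{N\to\infty}\PP\big(\gamma N^{2/3}(\lambda_1-L_+)\le s\big)=F_1(s),
\]
where $F_1$ is the GOE Tracy--Widom distribution function.
\end{theorem}

\begin{remark}\label{rem:correction}
These are Theorems 2.7 and 2.10 in the June 2018 arXiv version of \cite{HLS}, with two corrections when $d>1$. First, the atom at zero, which comes from the kernel of $X$, is omitted there. Second, \eqref{eq:poly} and \eqref{eq:L} appear there with $s^{(4)}$ in place of $d\,s^{(4)}$, so that the relative shift reads $d^{-1/2}s^{(4)}q^{-2}$.

The factor $d$ can be checked independently of our proofs. A direct computation gives
\[
\E N^{-1}\Tr(X^\dagger X)^2=y+y^2+y\,s^{(4)}q^{-2}+O(N^{-1}),
\]
while expanding \eqref{eq:poly} at infinity gives the second moment $y+y^2+y^2\xi$. Also, $\theta=\kappa^{(4)}/((\kappa^{(2)})^2\sqrt{MN})$ is symmetric in $M$ and $N$, as it must be. The two centerings give the same limit theorem if $d=1$ or $q\gg N^{1/3}$. If $d>1$, $s^{(4)}\sim1$ and $q\ll N^{1/3}$, then Theorem~\ref{thm:TW} shows that the correction is necessary.
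\end{remark}

\subsection{Outline of proofs}
We work with
\[
H=\begin{pmatrix}0&X^\dagger\\X&0\end{pmatrix},\qquad G=G(w)=(H-w)^{-1},\qquad g=\frac1N\Tr G,\qquad \eta=\im w>0.
\]
The index $i$ runs over the first $N$ coordinates, $\alpha$ over the last $M$, and $a,b,c$ over all coordinates. Each index labels a \emph{line} of $X$, that is, a column or a row. The partial traces $g_1=N^{-1}\sum_iG_{ii}$ and $g_2=N^{-1}\sum_\alpha G_{\alpha\alpha}$ satisfy
\begin{equation}\label{eq:g12}
g_1=\frac12\Big(g-\frac{1-y}{w}\Big)=w\,m(w^2),\qquad g_2=\frac12\Big(g+\frac{1-y}{w}\Big).
\end{equation}
We often use the Ward identity $\sum_b|G_{ab}|^2=\im G_{aa}/\eta$. For a small fixed $\tau\in(0,1/10)$, set
\[
\mathcal D=\{w:\ \tau\le\re w\le\tau^{-1},\ N^{-1+\tau}\le\eta\le\tau^{-1}\},\qquad \beta=\frac1{q^2}+\frac1{N\eta}.
\]

For a position $e=\{i,\alpha\}$, write $X_e=X_{\alpha i}$, $\partial_e=\partial/\partial X_e$, $G_e=G_{i\alpha}$ and $U_e=G_{ii}G_{\alpha\alpha}$. Adding $x$ to $X_e$ multiplies $\det(H-w)$ by $(1+xG_e)^2-x^2U_e$. Hence $\mathcal L=\log\det(H-w)$ satisfies
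\begin{equation}\label{eq:det}
\partial_e\mathcal L=2G_e,\qquad \partial_e^2\mathcal L=-2U_e-2G_e^2,\qquad \partial_e^4\mathcal L=-12U_e^2-72U_eG_e^2-12G_e^4.
\end{equation}
In particular, when the entries of $G$ are bounded,
\begin{equation}\label{eq:square}
(\partial_e^4-12\sqrt d\,\partial_e^2)\mathcal L=12d-12(U_e-\sqrt d)^2+O(|G_e|^2).
\end{equation}
At the upper edge we expect $U_e\approx\sqrt d$ and $G_e\approx0$. The imaginary part of \eqref{eq:square} is then of second order in small quantities. Since $\im\mathcal L$ is a smoothed counting function, a fourth cumulant $\kappa^{(4)}$ should have the same effect on the edge as an additional variance $\sqrt d\,\kappa^{(4)}=\theta/N$. Section~\ref{sec:TW} makes this rigorous.

\section{The measure $\wt\rho$}\label{sec:rho}

\begin{proof}[Proof of Theorem~\ref{thm:local}(1), (2) and \eqref{eq:L}]
Put $R(u)=u+\xi u^2$ and consider the equation
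\begin{equation}\label{eq:u}
zu=(1+R(u))(y+R(u)).
\end{equation}
If $u$ is a solution and $z\ne0$, then $\wt m=-(1+R(u))/z$ satisfies $\wt m(z\wt m+1-y)=u$, and therefore solves \eqref{eq:poly}.

Fix a large constant $A$ and let $|z|\le A$. For $\xi=0$, equation \eqref{eq:u} reads $u^2-(z-1-y)u+y=0$. Since $\xi\to0$, Rouch\'e's theorem shows that \eqref{eq:u} has exactly two roots $u,\wh u$ of modulus less than $2A$. Their symmetric polynomials are given by contour integrals. They are thus analytic in $z$, real for real $z$, and within $O(\xi)$ of their values at $\xi=0$. Consequently
\begin{equation}\label{eq:Delta}
\Delta(z):=(u-\wh u)^2=(z-L_+)(z-L_-)(1+O(\xi)),
\end{equation}
with real zeros $L_\pm=\lambda_\pm+O(\xi)$. These zeros are the critical values, attained near $u=\pm\sqrt y$, of
\[
\frac{(1+R(u))(y+R(u))}{u}=u+1+y+\frac yu+\xi u(1+y+2u)+\xi^2u^3.
\]
This gives \eqref{eq:L}, as $\xi\sqrt y=\theta$. At $z=0$ the two roots solve $R=-1$ and $R=-y$, and are real. So $\Delta(0)\ge0$ and $L_-\ge0$, with equality exactly when $y=1$.

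Take the branch of $\sqrt\Delta$ that is analytic off $[L_-,L_+]$ and positive to the right of $L_+$, and label the roots so that $u-\wh u=-\sqrt\Delta$. For $|z|\ge10$, Rouch\'e's theorem gives a unique root of \eqref{eq:u} in the unit disk. This root is $O(1/z)$ and equals $u$ on $(10,A)$. Thus $u$ extends analytically to $\mathbb C\setminus[L_-,L_+]$.

The function $\wt m=-(1+R(u))/z$ is analytic off $[L_-,L_+]\cup\{0\}$, is real on the rest of the real axis, and satisfies $z\wt m\to-1$ at infinity. For $E\in(L_-,L_+)$,
\[
\im\wt m(E+\ii0)=\frac{|\Delta(E)|^{1/2}(1+2\xi\re u)}{2E}>0.
\]
If $y<1$, then $u(0)$ is the larger root, so $R(u(0))=-y$ and $\wt m=-(1-y)/z+O(1)$ near zero. If $y=1$, then $\wt m=O(|z|^{-1/2})$ near zero. Cauchy's formula now shows that $\wt m$ is the Stieltjes transform of the probability measure $(1-y)\delta_0+\pi^{-1}\im\wt m(E+\ii0)\dd E$.
\end{proof}

In the variable $g$ of \eqref{eq:g12}, the polynomial in \eqref{eq:poly} becomes
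\[
P(g)=1+wg_1+g_1g_2+\xi g_1^2g_2^2,
\]
and $\wt g=2w\,\wt m(w^2)+(1-y)/w$ is a root. Set $\varkappa=|(w^2-L_+)(w^2-L_-)|^{1/2}$. Since $L_\pm\ge0$, this is an increasing function of $\eta$.

\begin{lemma}\label{lem:P}
For $w\in\mathcal D$, the polynomial $P$ has a second bounded root $\wh g=-2w-\wt g+O(\xi)$, continuous in $w$, with $|\wt g-\wh g|\sim\varkappa$. For $g$ in a bounded set,
\[
|P(g)|\sim|g-\wt g|\,|g-\wh g|,\qquad |P'(g)|\le C\big(\varkappa+|P(g)|^{1/2}\big),\qquad \im g+\eta\le2|P'(g)|+Cq^{-2}.
\]
\end{lemma}

\begin{proof}
Take $A>2\tau^{-2}$ above, and let $\wh g$ correspond to $\wh u$. Then $\wt g-\wh g=-2(R(u)-R(\wh u))/w$, which has size $\varkappa>0$ by \eqref{eq:Delta}. Up to $O(\xi)$ in each coefficient, $P(g)$ equals $g^2/4+wg/2$ plus a constant. Polynomial division gives $P(g)=(g-\wt g)(g-\wh g)(1/4+O(\xi))$, the formula for $\wh g$, and the first bound. Differentiating gives $|P'(g)|\le C|\wt g-\wh g|+C\min(|g-\wt g|,|g-\wh g|)$, which implies the second. The third follows from $2P'(g)=g+w+O(\xi)$.
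\end{proof}

\section{Green function bounds and the parity lemma}\label{sec:tools}

We need a class of matrices that is stable under replacing entries.

\begin{definition}
A random $M\times N$ matrix $X$ is \emph{admissible} if its entries are independent and centered, $\E|X_e|^k\le C_kN^{-1}q^{2-k}$ for all $k\ge2$, and $N\E X_e^2=1+O(q^{-2})$ for all but $O(1)$ positions $e$.
\end{definition}

All estimates below are uniform over admissible matrices, given the constants in this definition. Markov's inequality gives $X_e\prec q^{-1}$.

\subsection{Green function bounds}
If $(x_b)$ is a line of an admissible matrix and the coefficients below are independent of it, then
\begin{equation}\label{eq:LD}
\begin{aligned}
\sum_bA_bx_b&\prec\frac{\max_b|A_b|}q+\Big(\frac1N\sum_b|A_b|^2\Big)^{1/2},\\
\sum_{b,c}A_{bc}x_bx_c-\sum_bA_{bb}\E x_b^2&\prec\frac{\max_{b,c}|A_{bc}|}q+\max_b\Big(\frac1N\sum_c|A_{bc}|^2\Big)^{1/2}.
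\end{aligned}
\end{equation}
These are the standard large deviation bounds; see \cite[Lemma 3.8]{EKYY1}. The first, and the diagonal part of the second, follow from Rosenthal's inequality. The off-diagonal part is an average over bipartitions of bilinear forms in independent vectors, to which one applies the first bound twice.

\begin{lemma}\label{lem:G}
Let $X$ be admissible and put $\omega=\im g+\eta+\beta$. The following hold simultaneously for all $w\in\mathcal D$.
\begin{enumerate}
\item $\max_{a,b}|G_{ab}|\le C$ with high probability.
\item $|G_{ii}-g_1|+|G_{\alpha\alpha}-dg_2|\prec\beta^{1/2}$.
\item $\im G_{ab}\prec\omega$.
\item If the lines $i$ and $\alpha$ consist of $\mathcal N(0,1/N)$ variables, then
\[
|G_{i\alpha}|+|1+(w+g_2)G_{ii}|+|1+(w+g_1)G_{\alpha\alpha}|\prec\omega.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ is $N^2$-Lipschitz on $\mathcal D$, a union bound over a net reduces the claims to fixed $w$. Let $\Gamma=\max(1,\max_{a,b}|G_{ab}|)$. The Ward identity gives $|\partial_\eta G_{ab}|\le\Gamma/\eta$, so
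\begin{equation}\label{eq:mono}
\eta\mapsto\eta\Gamma\quad\text{is nondecreasing.}
\end{equation}
Let $\delta=\min(\phi,\tau)/20$, so that $\psi:=\beta^{1/2}\le2N^{-10\delta}$. We have $\Gamma=1$ for $\eta\ge1$, and by \eqref{eq:mono} dividing $\eta$ by $N^\delta$ multiplies $\Gamma$ by at most $N^\delta$. Thus (1) follows in finitely many steps if we can deduce it from the hypothesis $\Gamma\prec N^\delta$.

Let $G^{(a)}$ and $\Gamma^{(a)}$ refer to $H$ with row and column $a$ removed, and put $S_b=\sum_cH_{ac}G^{(a)}_{cb}$. For $b,c\ne a$, Schur's formula gives
\[
G_{ab}=-G_{aa}S_b,\qquad G^{(a)}_{bc}=G_{bc}+G_{ab}S_c,\qquad -\frac1{G_{aa}}=w+\sum_{b,c}H_{ab}G^{(a)}_{bc}H_{ca}.
\]
By \eqref{eq:LD} and the Ward identity, $S_b\prec\psi\Gamma^{(a)}$. The second identity then gives $\Gamma^{(a)}\le\Gamma+O_\prec(N^\delta\psi)\Gamma^{(a)}$, so $\Gamma^{(a)}\le2\Gamma$ with high probability. Hence
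\begin{equation}\label{eq:minor}
G_{ab}\prec N^{2\delta}\psi,\qquad G^{(a)}_{bc}-G_{bc}\prec N^{3\delta}\beta\qquad(b,c\neq a).
\end{equation}
Using \eqref{eq:LD} and \eqref{eq:minor} in the third identity, we get
\begin{equation}\label{eq:schur}
|1+(w+g_2)G_{ii}|+|1+(w+g_1)G_{\alpha\alpha}|\prec N^{2\delta}\psi.
\end{equation}
Averaging shows that $1+(w+g_2)g_1$ and $y+(w+g_1)g_2$ are $o(1)$ with high probability. Since $g_2-g_1$ is bounded, the first of these quadratic relations forces $g_1,g_2=O(1)$. The two relations then give $|w+g_1|,|w+g_2|\ge c$. Now (1) follows from \eqref{eq:minor} and \eqref{eq:schur}. Once (1) is known, both estimates hold without the powers of $N^\delta$, and (2) follows.

For (3), a normalized eigenvector $v$ of $H$ with eigenvalue $\mu$ satisfies $v(a)^2\le\eta\im G_{aa}(\mu+\ii\eta)$. Applying (1) with arbitrarily small values of its parameter $\tau$, we get $v(a)^2\prec1/N$ whenever $\mu\in[\tau/2,2/\tau]$. In the spectral decomposition of $\im G_{ab}$, these eigenvalues contribute $O_\prec(\im g)$ and the others contribute $O(\eta)$.

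For (4), a Gaussian line satisfies \eqref{eq:LD} with $N^{1/2}$ in place of $q$. We also have $\im G^{(a)}_{bb}\prec\omega$, by (3) and \eqref{eq:minor}. So the large deviation errors above improve to $N^{-1/2}+(\omega/N\eta)^{1/2}\le2\omega$. The remaining errors are $O_\prec(\beta)$.
\end{proof}

\subsection{The parity lemma}
A \emph{modification} of an admissible matrix $X$ is an admissible matrix that coincides with $X$ outside $O(1)$ lines. Multiplying one entry by a number in $[-1,1]$ gives a modification, and so does changing some signs in one line.

\begin{definition}
Let $\Lambda\ge N^{-C}$ be deterministic. A smooth function $\Theta$ of an $M\times N$ matrix is \emph{$\Lambda$-tame at $X$} if, for every fixed $k\ge1$, its derivatives of order $k$ are bounded by a power of $N$ and
\[
\E|\partial_{e_1}\cdots\partial_{e_k}\Theta(X')|\prec\Lambda,
\]
uniformly in the positions and in the modifications $X'$ of $X$.
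\end{definition}

Derivatives of tame functions are tame, and tameness at $X$ implies tameness at its modifications. Let $X^e$ denote $X$ with the entry at $e$ set to zero, and fix $K=\lceil3/\phi\rceil$. Taylor's formula with integral remainder and the bound $X_e\prec q^{-1}$ give, for tame $\Theta$,
\begin{equation}\label{eq:taylor}
\E\Theta(X)=\sum_{r=0}^K\frac{\E X_e^r}{r!}\,\E\partial_e^r\Theta(X^e)+O_\prec(\Lambda N^{-3}).
\end{equation}

Let $\sigma_a$ be the map that changes the sign of line $a$. Call $\Theta$ \emph{even} if $\Theta\circ\sigma_a=\Theta$ for all $a$. Call it \emph{odd at $\{a,a'\}$}, where $a\ne a'$, if it changes sign under $\sigma_a$ and under $\sigma_{a'}$ and is invariant under all other sign changes of lines. Each $\sigma_a$ conjugates $H$ by a diagonal sign matrix. So functions of the spectrum are even, and $G_e$ is odd at $e$.

\begin{lemma}[Parity]\label{lem:parity}
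Let $\Theta$ be $\Lambda$-tame at an admissible matrix $X$. If $\Theta$ is odd at some pair, then
\begin{equation}\label{eq:odd}
\E\Theta(X)\prec\frac{\Lambda}{Nq}.
\end{equation}
If $\Theta$ is even, then for every position $e$,
\begin{equation}\label{eq:even}
\E\Theta(X)=\E\Theta(X^e)+\frac{\E X_e^2}2\,\E\partial_e^2\Theta(X^e)+\frac{\E X_e^4}{24}\,\E\partial_e^4\Theta(X^e)+O_\prec\Big(\frac\Lambda{Nq^4}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta$ be odd at $\{a,a'\}$, so that $2\E\Theta(X)=\E\Theta(X)-\E\Theta(\sigma_aX)$. Change the signs in line $a$ one at a time, and apply \eqref{eq:taylor} to both matrices at each step. The terms with even $r$ cancel, and the terms with $r=1$ vanish. This leaves
\begin{equation}\label{eq:flip}
|\E\Theta(X)|\le\frac C{Nq}\sum_b\ \sum_{\substack{3\le r\le K\\ r\text{ odd}}}\big|\E\partial_{\{a,b\}}^r\Theta(X_b)\big|+O_\prec(\Lambda N^{-2}).
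\end{equation}
Here $b$ runs over the at most $N$ lines that cross $a$, and each $X_b$ is a modification of $X$.

We claim that $\E\Theta(X)\prec\Lambda(q^{-k}+(Nq)^{-1})$ for every fixed $k\ge1$ and all odd tame $\Theta$. For $k=1$ this follows from \eqref{eq:flip} and tameness. For the induction step, note that if $b\ne a'$ and $r$ is odd, then $\partial^r_{\{a,b\}}\Theta$ is tame and odd at $\{b,a'\}$. Inserting the claim for $k$ in these terms gains a factor $q^{-1}$. The term $b=a'$, if present, contributes $O_\prec(\Lambda/Nq)$. This proves the claim, and taking $k=K$ gives \eqref{eq:odd}.

If $\Theta$ is even and $r$ is odd, then $\partial_e^r\Theta$ is odd at $e$. By \eqref{eq:odd}, the odd terms in \eqref{eq:taylor} are $O_\prec(\Lambda N^{-2}q^{-2})$. The terms with $r\ge6$ are $O_\prec(\Lambda N^{-1}q^{-4})$. Since $q^2\le N$, we obtain \eqref{eq:even}.
\end{proof}

\section{Proof of the local law}\label{sec:local}

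Let $X$ satisfy Assumption~\ref{assume}. If $\Theta$ is $\Lambda$-tame at $X$ and odd at $e$, then
\begin{equation}\label{eq:cumulant}
\E[X_e\Theta]=\frac1N\E\partial_e\Theta+\frac{\kappa^{(4)}}6\E\partial_e^3\Theta+O_\prec\Big(\frac\Lambda{Nq^4}\Big).
\end{equation}
Indeed, the cumulant formula $\E[X_e\Theta]=\sum_{r=1}^K\frac{\kappa^{(r+1)}}{r!}\E\partial_e^r\Theta$ is exact for polynomials of degree at most $K$ in $X_e$. Since $|\kappa^{(r+1)}|\le Cq^{-r-1}$, Taylor expansion shows that it holds for $\Theta$ with error $O_\prec(\Lambda N^{-3})$. For even $r$ the function $\partial_e^r\Theta$ is odd, so \eqref{eq:odd} applies. For $r\ge5$ we use $|\kappa^{(r+1)}|\le CN^{-1}q^{-4}$. This proves \eqref{eq:cumulant}.

\begin{lemma}\label{lem:moment}
Uniformly in $w\in\mathcal D$, we have $P(g)\prec\beta(\varkappa+\beta)$.
\end{lemma}

\begin{proof}
Write $P=P(g)$, fix an integer $D\ge2$, and set
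\[
B=|P'(g)|+\beta,\qquad \mathcal A=|P|+\beta B,\qquad \Phi=P^{D-1}\overline P^{D}.
\]
By Lemmas~\ref{lem:P} and \ref{lem:G}, we have $\omega\le CB$ and $B\le C$ with high probability.

\emph{Step 1: tameness.} A derivative of $g$ is $N^{-1}$ times a finite sum of products of one entry of $G^2$ and several entries of $G$. By the Ward identity and Lemma~\ref{lem:G}, it is $O_\prec(\omega/N\eta)=O_\prec(\beta B)$. The chain rule then shows that every derivative of $P(g)$ with respect to the entries is $O_\prec(\beta B^2)$, and that
\begin{equation}\label{eq:dPhi}
\partial_{e_1}\cdots\partial_{e_k}\Phi\prec\beta B^2\mathcal A^{2D-2}\le C\mathcal A^{2D-1}\qquad(k\ge1).
\end{equation}
The same bounds hold at any modification of $X$. A modification changes $H$ by a matrix of bounded rank, so by interlacing it changes $g$ by $O(1/N\eta)$. With high probability it therefore increases $B$ and $\mathcal A$ by at most a constant factor. Thus $G_e\Phi$ is $\Lambda$-tame at $X$ with $\Lambda=\E\mathcal A^{2D-1}$, and it is odd at $e$.

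\emph{Step 2: expansion.} The identity $(H-w)G=I$ gives $1+wg_1=N^{-1}\sum_eX_eG_e$. By \eqref{eq:cumulant},
\begin{equation}\label{eq:expand}
\E[(1+wg_1)\Phi]=\frac1{N^2}\sum_e\E\partial_e(G_e\Phi)+\frac{\kappa^{(4)}}{6N}\sum_e\E\partial_e^3(G_e\Phi)+O_\prec(q^{-4}\Lambda).
\end{equation}
Consider first the terms in which all derivatives fall on $G_e$. By \eqref{eq:det}, $\partial_eG_e=-U_e-G_e^2$ and $\partial_e^3G_e=-6U_e^2+O_\prec(|G_e|^2)$. We have
\[
\frac1{N^2}\sum_e|G_e|^2\le\frac{\im g}{N\eta}\prec\beta B,\qquad \frac1{N^2}\sum_eU_e=g_1g_2,\qquad \frac1{N^2}\sum_eU_e^2=d\,g_1^2g_2^2+O_\prec(\beta).
\]
The last estimate follows from Lemma~\ref{lem:G}(2), because
\[
\frac1N\sum_iG_{ii}^2=g_1^2+\frac1N\sum_i(G_{ii}-g_1)^2,\qquad \frac1N\sum_\alpha G_{\alpha\alpha}^2=d\,g_2^2+\frac1N\sum_\alpha(G_{\alpha\alpha}-dg_2)^2.
\]
Since $dN\kappa^{(4)}=\xi$, these terms contribute $-\E[(g_1g_2+\xi g_1^2g_2^2+O_\prec(\beta B))\Phi]$.

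The terms in which a derivative falls on $\Phi$ are $O_\prec(\E[\beta^2B^2\mathcal A^{2D-2}])$. For the second sum in \eqref{eq:expand}, this follows from \eqref{eq:dPhi} and $q^{-2}\le\beta$. For the first sum, use $|\partial_e\Phi|\le CB\mathcal A^{2D-2}|(G^2)_{i\alpha}|/N$ and
\[
\frac1{N^3}\sum_{i,\alpha}|G_{i\alpha}||(G^2)_{i\alpha}|\le\frac{\|G\|_{\rm HS}\|G^2\|_{\rm HS}}{N^3}\le\frac{\im g}{(N\eta)^2}\prec\beta^2B.
\]
As $q^{-4}\le\beta B\le\mathcal A$, we conclude that $\E|P|^{2D}\prec\E[\beta B\mathcal A^{2D-1}]$.

\emph{Step 3: conclusion.} Put $\Upsilon=\beta(\varkappa+\beta)$. By Lemma~\ref{lem:P}, $\beta B\le C\Upsilon^{1/2}(\Upsilon+|P|)^{1/2}$ with high probability. Hence
\[
\E(\Upsilon+|P|)^{2D}\prec\Upsilon^{1/2}\,\E(\Upsilon+|P|)^{2D-1/2}.
\]
H\"older's inequality gives $\E|P|^{2D}\prec\Upsilon^{2D}$, and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(3)]
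Fix a small $\epsilon>0$. By Lemmas~\ref{lem:P} and \ref{lem:moment} and a union bound over a net, with high probability
$|g-\wt g||g-\wh g|\le N^\epsilon\beta(\varkappa+\beta)$ throughout $\mathcal D$. The larger factor on the left is at least $c\varkappa$, so
\[
\min(|g-\wt g|,|g-\wh g|)\le CN^\epsilon\beta.
\]
Fix $\re w$ and decrease $\eta$ from $\tau^{-1}$. Initially $|g|,|\wt g|\le3\tau$ and $|\wh g|\ge\tau^{-1}$, so the minimum is attained at $\wt g$. As $\eta$ decreases, $\varkappa$ decreases and $\beta$ increases. While $\varkappa\ge N^{2\epsilon}\beta$, continuity keeps the minimum at $\wt g$. From then on $|\wt g-\wh g|\le CN^{2\epsilon}\beta$. Thus $g-\wt g\prec\beta$ on $\mathcal D$.

For $0<\eta<N^{-1+\tau}$, Lemma~\ref{lem:G}(1) and \eqref{eq:mono} give $|g|\le CN^\tau/(N\eta)$ with high probability, while $\wt g$ stays bounded. Since $\tau$ is arbitrary, $g-\wt g\prec\beta$ holds for all $0<\eta\le3$. Finally, for $z\in\mathcal E$ and $w=\sqrt z$, we have $\re w\sim1$, $\eta\sim\im z$ and $m(z)-\wt m(z)=(g-\wt g)/(2w)$.
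\end{proof}

\section{Proof of the Tracy--Widom limit}\label{sec:TW}

Let $W_0$ be an $M\times N$ matrix with independent $\mathcal N(0,1/N)$ entries, independent of $X$. We use two facts about it. The first is Johnstone's theorem \cite{J}:
\begin{equation}\label{eq:J}
\PP\big(\gamma N^{2/3}(\lambda_1(W_0^\dagger W_0)-\lambda_+)\le s\big)\to F_1(s).
\end{equation}
The second is that, for $z\in\mathcal E$,
\begin{equation}\label{eq:gauss}
m^{W_0}(z)=-\frac1{E_*}+O_\prec\Big(|z-\lambda_+|^{1/2}+\frac1{N\im z}\Big),\qquad E_*:=1+\sqrt y.
\end{equation}
This follows from the explicit Marchenko--Pastur transform and the Gaussian local law. The latter is classical \cite{PY,BEKYY}, and is also the case $q=N^{1/2}$, $s^{(4)}=0$ of Theorem~\ref{thm:local}. We compare $X$ with the admissible matrix
\[
W=\sqrt{1+\theta}\,W_0.
\]

Fix $\delta>0$ with $10\delta<2\phi-1/3$. Let $E=\sqrt{1+\theta}\,E_*+O(N^{-2/3})$ be deterministic, and set
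\[
\eta=N^{-2/3-4\delta},\qquad w=E+\ii\eta,\qquad \Lambda=\frac{N^\delta}{N\eta}=N^{-1/3+5\delta}.
\]
Note that $\delta<1/15$ and $q^{-2}\le N^{-1/3}\le\Lambda=o(1)$. Writing $\mu_k$ for the eigenvalues of $H$, we introduce two statistics:
\[
Y=\sum_kf\Big(\frac{\mu_k-E}\eta\Big),\quad\text{where}\quad f(t)=\frac2\pi\int_{-\infty}^t\frac{\dd x}{(1+x^2)^2},\qquad\text{and}\qquad Z=\frac{g(w)+E_*}\Lambda.
\]
The first counts the eigenvalues above $E$, including possible outliers. The second serves as a cutoff.

\begin{proposition}\label{prop:compare}
Let $F:\mathbb R\times\mathbb C\to\mathbb R$ be a fixed smooth function, bounded together with all its derivatives, that vanishes for $|Z|\ge2$. Then $\Phi=F(Y,Z)$ satisfies
\[
\E\Phi(X)-\E\Phi(W)\prec N^{1/3+10\delta}q^{-2}.
\]
In particular, this difference tends to zero.
\end{proposition}

\begin{proof}
\emph{Step 1: $\Phi$ is even and $\Lambda$-tame at every admissible matrix.}
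Let $h(\zeta)=\im\mathcal L(\zeta)=\sum_k\arg(\mu_k-\zeta)$, with arguments in $(-\pi,0)$. Since $\pi f(t)=\frac\pi2+\arctan t+\frac t{1+t^2}$ and $\mathcal L'=-Ng$, we have
\[
Y=M+N+\frac1\pi\big(h(w)+N\eta\re g(w)\big),\qquad Ng(w)=-(\partial_\eta+\ii\partial_E)h(w).
\]
The function $h$ is harmonic. We apply the Poisson formula on the circle $\mathcal C=\{|\zeta-w|=\eta/2\}$, which lies in $\mathcal D$ for $\tau=1/20$. It shows that each of the three real arguments $Y$, $\re Z$, $\im Z$ of $F$ is a constant plus $\int_{\mathcal C}h\dd\nu_j$, for deterministic signed measures $\nu_1,\nu_2,\nu_3$ of bounded total variation.

All derivatives of $\Phi$ vanish outside $\{|Z|\le2\}$, so we work on this event. For $\zeta\in\mathcal C$ we have $|\mu_k-\zeta|\ge|\mu_k-w|/2$, and hence $|g(\zeta)-g(w)|\le\im g(w)\le2\Lambda$. Therefore
\begin{equation}\label{eq:oncircle}
\zeta=E_*+O(\Lambda),\qquad g(\zeta)=-E_*+O(\Lambda),\qquad \omega(\zeta)\le C\Lambda\qquad(\zeta\in\mathcal C).
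\end{equation}
Every derivative of $\mathcal L(\zeta)$ with respect to the entries is a polynomial with real coefficients in the entries of $G(\zeta)$. By Lemma~\ref{lem:G}(1) and (3), its imaginary part is $O_\prec(\Lambda)$. Writing $F_j$ for the first partial derivatives of $F$, we get from the chain rule
\begin{equation}\label{eq:chain}
\partial_{e_1}\cdots\partial_{e_k}\Phi=\sum_{j=1}^3F_j(Y,Z)\int_{\mathcal C}\partial_{e_1}\cdots\partial_{e_k}h\dd\nu_j+O_\prec(\Lambda^2)\prec\Lambda.
\end{equation}
The deterministic polynomial bounds follow from $\|G(\zeta)\|\le2/\eta$. This proves tameness, and $\Phi$ is even because it depends only on the spectrum.

\emph{Step 2: for every admissible matrix and every $e=\{i,\alpha\}$,}
\begin{equation}\label{eq:T}
\E T_e\prec\Lambda^2,\qquad\text{where}\quad T_e:=\partial_e^4\Phi-12\sqrt d\,\partial_e^2\Phi.
\end{equation}
The function $T_e$ is even and $\Lambda$-tame. Replace the entries in the lines $i$ and $\alpha$, one at a time, by independent $\mathcal N(0,1/N)$ variables. Each replacement changes the second and fourth moments of an entry by $O(N^{-1}q^{-2})$, except for $O(1)$ entries where the change is $O(N^{-1})$. By \eqref{eq:even}, the total change in $\E T_e$ is $O_\prec(\Lambda q^{-2})=O_\prec(\Lambda^2)$.

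We may therefore assume that both lines are Gaussian. On $\{|Z|\le2\}$, equations \eqref{eq:g12} and \eqref{eq:oncircle} give $\zeta+g_2=1+O(\Lambda)$ and $\zeta+g_1=\sqrt y+O(\Lambda)$ for $\zeta\in\mathcal C$. Lemma~\ref{lem:G}(4) then yields
\[
G_e\prec\Lambda,\qquad G_{ii}=-1+O_\prec(\Lambda),\qquad G_{\alpha\alpha}=-\sqrt d+O_\prec(\Lambda).
\]
Taking imaginary parts in \eqref{eq:square}, we obtain $(\partial_e^4-12\sqrt d\,\partial_e^2)h\prec\Lambda^2$ on $\mathcal C$. By \eqref{eq:chain}, $T_e\prec\Lambda^2$, which proves \eqref{eq:T}.

\emph{Step 3: replacement.}
Replace the entries of $X$ by those of $W$, one at a time. All intermediate matrices are admissible. By the choice of $\theta$,
\[
\E X_e^2-\E W_e^2=-\sqrt d\,\kappa^{(4)},\qquad \E X_e^4-\E W_e^4=\kappa^{(4)}+O(N^{-2}q^{-2}).
\]
Let $X'$ be the current matrix with the entry at $e$ set to zero. By \eqref{eq:even} and \eqref{eq:T}, the replacement at $e$ changes $\E\Phi$ by
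\[
-\frac{\kappa^{(4)}}{24}\,\E T_e(X')+O_\prec\Big(\frac\Lambda{Nq^4}\Big)\prec\frac{\Lambda^2}{Nq^2}.
\]
Summing over the $MN$ positions gives $N\Lambda^2q^{-2}=N^{1/3+10\delta}q^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TW}]
Choose smooth functions $\chi:\mathbb C\to[0,1]$ and $\varphi:\mathbb R\to[0,1]$ such that $\chi(Z)=1$ for $|Z|\le1$, $\chi(Z)=0$ for $|Z|\ge2$, $\varphi=1$ on $(-\infty,1/4]$, and $\varphi=0$ on $[1/2,\infty)$.

We first check the cutoff. Since $w/\sqrt{1+\theta}=E_*+O(N^{-2/3})$, equations \eqref{eq:g12} and \eqref{eq:gauss} give $g^W(w)=-E_*+O_\prec(1/N\eta)$. Thus $Z(W)\prec N^{-\delta}$, and $\E\chi(Z)\to1$ for $W$. By Proposition~\ref{prop:compare} with $F=\chi(Z)$, the same holds for $X$.

Let $\mu_1=\sqrt{\lambda_1}$ be the largest eigenvalue of $H$, and put $\ell=N^{2\delta}\eta=o(N^{-2/3})$. If $\mu_1\ge E$, then $Y\ge f(0)=1/2$. If instead $\mu_1\le E-\ell$ and $|Z|\le2$, then every $t_k=(\mu_k-E)/\eta$ is at most $-N^{2\delta}$, and
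\[
Y\le\sum_k|t_k|^{-3}\le2N^{-2\delta}\sum_k\frac1{1+t_k^2}=2N^{-2\delta}N\eta\im g(w)\le4N^{-\delta}.
\]
Hence, deterministically,
\[
\mathbf 1(\mu_1\le E-\ell)\,\chi(Z)\le\varphi(Y)\chi(Z)\le\mathbf 1(\mu_1\le E).
\]
Apply Proposition~\ref{prop:compare} with $F=\varphi(Y)\chi(Z)$, once at $E$ and once at $E+\ell$. We obtain
\[
\PP(\mu_1(W)\le E-\ell)-o(1)\le\PP(\mu_1(X)\le E)\le\PP(\mu_1(W)\le E+\ell)+o(1).
\]
Now take $E^2=L_++s\gamma^{-1}N^{-2/3}$. Since $q^{-4}=o(N^{-2/3})$, formula \eqref{eq:L} shows that this choice is allowed and that
\[
\frac{(E\pm\ell)^2}{1+\theta}=\lambda_++(s+o(1))\gamma^{-1}N^{-2/3}.
\]
By \eqref{eq:J} and the continuity of $F_1$, both outer probabilities converge to $F_1(s)$.
\end{proof}

\end{document}
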